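\documentclass{article}
\usepackage[a4paper, left=1.5cm, right=1.5cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\title{When Does Gravity Forbid a Local Probability?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravitational energy is quasilocal because it has no local density. We determine when the same is true of the probability of a scalar particle, allowing conserved quadratic densities with any finite number of derivatives and arbitrary dependence on position and time. A connected region of Schwarzschild or Kerr spacetime that reaches infinity admits a local probability exactly when it stays outside the stationary limit surface. The proof classifies the conformal Killing tensors of every rank, and with them all local conserved inner products on Kerr. A flat FLRW universe admits a local probability exactly when its mode potential solves a stationary Korteweg-de Vries equation and obeys a sign condition. With radiation, matter and a positive cosmological constant all present, only the massless conformally coupled field qualifies. A quasilocal probability remains available, and outside a black hole it never increases.
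\end{abstract}

\section{Introduction}

The Born rule supplies both a conserved norm and a non-negative density whose integral is that norm. The conservation of the norm has recently been interpreted as the symmetry behind Hermiticity \cite{TGS1}. Building on this, Trivedi \cite{Trivedi} proposed that gravity makes probability quasilocal. He derived flux balance laws for the Klein-Gordon charge of regions in Schwarzschild, Kerr and FLRW spacetimes, and ringdown signatures were developed in \cite{Trivedi,TGS2}. Two issues remain. The Klein-Gordon density is indefinite, so its integral over a region is not a probability. Moreover, any conserved current obeys a balance law, even in flat space, whereas gravitational energy is quasilocal for the stronger reason that no suitable density exists \cite{Szabados}. To establish the analogy one has to decide whether \emph{any} positive conserved local density exists.

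In Minkowski space one does. Terno and Moretti obtained causal localization probabilities from the energy current of a suitably weighted wave function \cite{Terno,Moretti1}, and the extension of such constructions to curved spacetime is raised as a problem in \cite{Moretti2}. Nonlocal inner products \cite{MZ} and non-additive localization schemes \cite{LO} are also known. The closest negative result is due to Finster, Kamran, Smoller and Yau \cite{FKSY1,FKSY2}, who concluded that the wave equation has no positive conserved energy, of first or higher order, on the complete exterior of a rotating black hole. We do not claim that case.

Here we obtain necessary and sufficient conditions in all three geometries of \cite{Trivedi}. For black holes we find the exact surface at which local probability fails, for any field mass and without assuming any symmetry of the density or of the region. This rests on a proof that the Killing vectors and Carter's constant \cite{Carter} generate the conformal Killing tensors of every rank. Symmetry operators of second order were characterized in \cite{ABB}, but we know of no earlier classification on Kerr at all orders. To our knowledge the cosmological criterion is also new.

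Section 2 defines local probability and Section 3 derives a general obstruction to it. We treat black holes in Section 4 and cosmology in Section 5. Section 6 discusses the surviving quasilocal notion and ringdowns, and we conclude in Section 7.

\section{Local Inner Products and Probability}

We use signature $(-+++)$ and $\hbar=c=G=1$, and consider complex solutions of
\begin{equation}\label{kg}
\mathcal D\Phi\equiv(\Box_g-W)\Phi=0,\qquad W=\mu^2+\xi R,\qquad \mu^2\ge0,
\end{equation}
on a connected open region $\mathcal U$ foliated by spacelike slices of constant $t$. Locally we can take the shift to vanish, so that $ds^2=-\alpha^2dt^2+h_{ij}dx^idx^j$. With $n^\mu$ the future unit normal and $\Pi=\sqrt h\,n^\mu\partial_\mu\Phi$, the data $u=(\Phi,\Pi)^T$ obey
\begin{equation}\label{evol}
i\dot u=Hu,\qquad H=i\begin{pmatrix}0&p\\-\mathcal L&0\end{pmatrix},\qquad
p=\frac{\alpha}{\sqrt h},\qquad
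\mathcal L=-\partial_i\,\alpha\sqrt h\,h^{ij}\partial_j+\alpha\sqrt h\,W .
\end{equation}
An inner product on compactly supported data is specified by a metric operator,
\begin{equation}\label{Q}
Q=\int d^3x\;u^\dagger\eta u,\qquad
\eta=\begin{pmatrix}A&B\\B^\dagger&C\end{pmatrix},\qquad A=A^\dagger,\quad C=C^\dagger,
\end{equation}
where adjoints refer to $d^3x$. We call it \emph{local} if $A,B,C$ are spatial differential operators of finite order whose coefficients are smooth functions of $t$ and $x$. It is conserved when $i\dot\eta=H^\dagger\eta-\eta H$, which is the Hermiticity symmetry condition of \cite{TGS1,Trivedi}. In components,
\begin{equation}\label{cons}
\dot A=B\mathcal L+\mathcal LB^\dagger,\qquad
\dot B=\mathcal LC-Ap,\qquad
\dot C=-B^\dagger p-pB .
\end{equation}
The choice $B=i$, $A=C=0$ gives the Klein-Gordon product $(\Phi,\Psi)=i\int d^3x\,(\Phi^*\Pi_\Psi-\Pi_\Phi^*\Psi)$.

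We say that $\mathcal U$ admits a \emph{local probability} if there is a local conserved $\eta\ne0$ with $Q\ge0$ for all compactly supported data. This definition is deliberately weak. Take any conserved current that is a Hermitian form in finitely many derivatives of $\Phi$, and whose density on one foliation is non-negative and not identically zero. Eliminating higher time derivatives with \eqref{kg} and integrating by parts gives such an $\eta$. Non-existence of $\eta$ therefore excludes all these currents. In every explicit example below where $\eta$ exists, we also exhibit a pointwise non-negative density.

One might hope to do better by imposing conservation and positivity of the current only on one-particle wave functions $\Phi_f(x)=\langle0|\hat\phi(x)\hat\phi(f)|0\rangle$. For a Hadamard state this changes nothing, because both conditions involve finitely many derivatives at one point $x$, and the $\Phi_f$ realize every set of such derivatives that \eqref{kg} allows. If they did not, some operator $D$, nonzero at $x$ and containing at most one time derivative, would satisfy $D\Phi_f(x)=0$ for all $f$. As distributions in $y$ we would then have
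\begin{equation}
D_x\langle0|[\hat\phi(x),\hat\phi(y)]|0\rangle=-D_x\langle0|\hat\phi(y)\hat\phi(x)|0\rangle .
\end{equation}
The wave front set of the right side lies in one half of the light cone \cite{Radzikowski}. The commutator is a Fourier integral operator with nowhere vanishing principal symbol \cite[Theorem 6.5.3]{DH}, so the left side is singular along every null ray $(x,k)$ at which the principal symbol of $D$ is nonzero. These rays form a nonempty set invariant under $k\to-k$, which is a contradiction.

\section{Positivity as a Hidden Symmetry}

Let $\eta\neq0$ be local and conserved. If $u$ solves \eqref{evol}, then $(w_1,w_2)^T=\eta u$ obeys $\dot w_1=\mathcal Lw_2$ and $\dot w_2=-pw_1$, so $(w_2,-w_1)^T$ solves \eqref{evol} too. The operator
\begin{equation}\label{S}
\mathcal S=i\big(B^\dagger+C\sqrt h\,n^\mu\partial_\mu\big)
\end{equation}
therefore maps solutions to solutions, and
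\begin{equation}\label{QS}
Q=(\Phi,\mathcal S\Phi).
\end{equation}
It is nonzero, since $B=C=0$ forces $A=0$ by \eqref{cons}. Let $N$ be its order. Then $B$ and $C$ have order at most $N$ and $N-1$, and \eqref{cons} shows that $A$ has order at most $N+1$. Denote the symbols at these orders, with $\partial_\mu\to ik_\mu$, by $\sigma_A,\sigma_B,\sigma_C$. A null covector has frequency $\omega=-n^\mu k_\mu=\pm(h^{ij}k_ik_j)^{1/2}$, and the leading terms of the last two equations in \eqref{cons} give
\begin{equation}\label{symb}
\sigma_A=h\omega^2\sigma_C,\qquad \operatorname{Re}\sigma_B=0 .
\end{equation}
The principal symbol of $\mathcal S$ is thus the real homogeneous polynomial
\begin{equation}
F(x,k)=i\sigma_B^*+\sqrt h\,\omega\,\sigma_C .
\end{equation}
It does not vanish identically on the null cone, since vanishing for both signs of $\omega$ would give $\sigma_B=\sigma_C=0$.

We next use the standard argument relating symmetry operators to conformal Killing tensors \cite{Eastwood}. Eliminating second time derivatives gives $\mathcal{DS}=\mathcal S'\mathcal D+T_1\partial_t+T_0$ with spatial operators $T_0,T_1$. These vanish, because $\mathcal{DS}$ annihilates solutions with arbitrary Cauchy data. Hence $[\mathcal D,\mathcal S]=(\mathcal S'-\mathcal S)\mathcal D$, and the symbol of this identity at order $N+1$ gives
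\begin{equation}\label{ckt}
\{g^{\mu\nu}k_\mu k_\nu,F\}=0\qquad\text{whenever}\qquad g^{\mu\nu}k_\mu k_\nu=0 .
\end{equation}
So $F$ is constant along null geodesics, which means that its trace-free coefficients form a conformal Killing tensor of rank $N$. We identify the tensor with the function $F$ on the null cone.

Positivity fixes the sign of $F$. Insert the data $u=\zeta(x)e^{i\lambda k_jx^j}(1,-i\lambda\omega\sqrt h)^T$ in \eqref{Q}, with constant $k_j$, a cutoff $\zeta$ and either sign of $\omega$. By \eqref{symb},
\begin{equation}
\lim_{\lambda\to\infty}\lambda^{-N-1}Q=2\int d^3x\,\sqrt h\,|\zeta|^2\,\omega F .
\end{equation}
Since $\zeta$ is arbitrary, we have the following obstruction. \emph{A local probability on $\mathcal U$ requires a nonzero conformal Killing tensor with}
\begin{equation}\label{sign}
F\ge0\ \text{ on future null covectors},\qquad F\le0\ \text{ on past null covectors}.
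\end{equation}
In particular $N$ is odd. The Klein-Gordon product has $F=1$ and always fails this test.

\section{Local Probabilities in Schwarzschild and Kerr Spacetimes}

Consider the Kerr metric with $M>0$ and $|a|\le M$, in ingoing coordinates $(v,r,\theta,\phi)$ on $r>0$. Put $E=-k_v$, $L=k_\phi$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2$. Null geodesics are the orbits on $\mathcal G=0$ of the Hamiltonian vector field $X$ of
\begin{equation}\label{G}
\mathcal G=\Sigma g^{\mu\nu}k_\mu k_\nu=\Delta k_r^2-2Pk_r+K,\qquad
P=(r^2+a^2)E-aL,\qquad
K=k_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2,
\end{equation}
where $K$ is Carter's constant \cite{Carter}. In terms of $x=1/r$,
\begin{equation}\label{Gx}
\mathcal G=x^2(1-2Mx+a^2x^2)k_x^2+2k_x\big[(1+a^2x^2)E-ax^2L\big]+K .
\end{equation}
The metric $g/\Sigma$ therefore extends analytically through past null infinity $x=0$, to a simply connected manifold $\mathbb R\times(-\epsilon,\infty)\times S^2$.

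We need one published result. In dimension at least three, the conformal Killing tensors of a given rank correspond bijectively to the parallel sections of a linear connection, constructed from the metric, on a vector bundle of finite rank \cite{BCEG,HSSS}. For an analytic metric this connection is analytic, so its local parallel sections are analytic and continue along every path. Equation \eqref{ckt} is conformally invariant. Any solution on a connected open set thus extends analytically to the whole manifold above, and the complex solutions of rank $N$ form a finite dimensional space $V$ on which $\partial_v$ and $\partial_\phi$ act. A nonzero element of $V$ cannot vanish on an open subset of the bundle of null cones.

We will also use an elementary observation three times. Suppose that an analytic vector field $Y$ vanishes at a point and that $Yf=cf$, with $c$ and $f$ analytic and $f\not\equiv0$. The lowest nonzero Taylor term of $f$ is then an eigenvector of the linearized field acting on homogeneous polynomials. Hence
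\begin{equation}\label{taylor}
c\big|_{\rm point}=\sum_i n_i\lambda_i,\qquad n_i\in\{0,1,2,\dots\},
\end{equation}
where the $\lambda_i$ are the eigenvalues of the linearization of $Y$.

We begin at null infinity. Let $F=e^{sv}f$ be an eigenvector of $\partial_v$ in $V$, and consider the point $x=0$, $k_x=1$, $E=L=k_\theta=0$, $\theta=\pi/2$. There $Xv=-2$ and all other components of $X$ vanish. Solving $\mathcal G=0$ for $E$ shows that $E$ is of second order near this point. The linearized flow of the variables other than $v$ is therefore
\begin{equation}
\dot k_x=-2x,\qquad\dot\theta=2k_\theta,\qquad\dot\phi=2L,\qquad\dot x=\dot k_\theta=\dot L=0,
\end{equation}
which is nilpotent. Since $Xf=-s(Xv)f$, equation \eqref{taylor} gives $s=0$. Thus $\partial_v$ is nilpotent on $V$.

Next we use the horizon $r=r_+$. If the eigenspace $\partial_\phi=im$ of $V$ is nonzero, nilpotency provides a nonzero element of it that is independent of $v$. Near a horizon generator we again solve $\mathcal G=0$ for $E$, and write this element as
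\begin{equation}
F=k_r^Ne^{im\phi}f(r,\theta,\tilde k_\theta,\tilde L),\qquad \tilde k_\theta=k_\theta/k_r,\qquad\tilde L=L/k_r .
\end{equation}
The field $Y=X/k_r$ acts on these four variables and has a zero at $r=r_+$, $\theta=\pi/2$, $\tilde k_\theta=\tilde L=0$. With $\Delta'_+=2(r_+-M)$, its linearization is
\begin{equation}
\dot r=\Delta'_+(r-r_+),\qquad\dot\theta=2\tilde k_\theta,\qquad
\dot{\tilde k}_\theta=\Delta'_+\tilde k_\theta,\qquad\dot{\tilde L}=\Delta'_+\tilde L,
\end{equation}
which has real eigenvalues. At the same point $Y\phi=2a$ and $Y\ln k_r=-\Delta'_+$. By \eqref{taylor}, $N\Delta'_+-2iam$ must be real. So for $a\ne0$ every element of $V$ is axisymmetric.

The third step uses a spherical photon orbit and applies to axisymmetric $F$ for every $a$. We pass to Boyer-Lindquist coordinates, with $\partial_t=\partial_v$ and radial momentum $p_r=k_r-P/\Delta$. Then
\begin{equation}
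\mathcal G=K-K_r,\qquad K_r=\frac{P^2}{\Delta}-\Delta p_r^2 .
\end{equation}
For $(E,L)=(1,0)$ we have
\begin{equation}
\frac{d}{dr}\frac{P^2}{\Delta}=\frac{2(r^2+a^2)}{\Delta^2}\big(r^3-3Mr^2+a^2r+a^2M\big).
\end{equation}
The cubic is negative at $2M$, non-negative at $3M$, and has positive derivative for $r>2M$. So $P^2/\Delta$ has a nondegenerate minimum $\kappa_0>r_0^2+a^2$ at some $r_0\in(2M,3M]$, and $K_r$ has a saddle at $(r_0,0)$. The saddle persists for $(E,L)$ near $(1,0)$, and we take $L>0$. In suitable linear coordinates centered on it, the function $K_r$ and its Hamiltonian field in the $(r,p_r)$ plane are
\begin{equation}\label{saddle}
K_r-\kappa_0=y_1y_2+O(y^3),\qquad X_r=\gamma(y_1\partial_1-y_2\partial_2)+O(y^2),\qquad\gamma\in\mathbb R\setminus\{0\}.
\end{equation}
The angular potential in \eqref{G} diverges at the poles, and its critical values are at most $(|L|+|aE|)^2<\kappa_0$. Each level curve $K=\kappa$ with $\kappa$ near $\kappa_0$ is therefore a single regular loop in the $(\theta,k_\theta)$ plane. It carries an analytic angle variable $\psi$ with real frequency $\nu(\kappa)\ne0$. On functions independent of $t$ and $\phi$, at fixed $E$ and $L$, the flow is
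\begin{equation}
X=\nu(K_r)\,\partial_\psi-X_r .
\end{equation}

Suppose first that $\partial_tF=0$, and expand $F=\sum_jF_j(r,p_r)e^{ij\psi}$. Then $X_rF_j=ij\nu F_j$, and \eqref{taylor} forces $F_j=0$ for $j\ne0$. So $F$ is constant along the angular loops and, separately, along the radial orbits. Fix $r_1$ slightly larger than $r_0$. For $\kappa$ slightly above $\kappa_0$, the outer radial orbit has a turning point and crosses $r_1$ with both signs of $p_r$. On these orbits $F$ equals its value at $r=r_1$, $\theta=\pi/2$, averaged over the signs of $p_r$ and $k_\theta$. This average is a polynomial in $E$, $L$ and
\begin{equation}
k_\theta^2=K-(L-aE)^2,\qquad p_r^2=\frac{P^2-\Delta K}{\Delta^2}\bigg|_{r_1}.
\end{equation}
Hence $F$ is a polynomial $f(E,L,K)$ on an open set, and by analyticity everywhere.

It remains to exclude polynomial dependence on time. If an axisymmetric element of $V$ depended on $t$, repeated differentiation would produce one of the form $tf(E,L,K)+Z$, with $f\ne0$ and $\partial_tZ=0$. Averaging its conservation law over $\psi$ gives
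\begin{equation}\label{jordan}
X_r\overline Z=\overline{Xt}\;f(E,L,K_r),
\end{equation}
where $\overline{Xt}\ne0$ because $t$ is a time function outside the horizon. Choose $E,L$ with $f(E,L,\cdot)\not\equiv0$. The Taylor series of the right side then starts with a nonzero multiple of $(y_1y_2)^j$ for some $j\ge0$. If the leading term of $\overline Z$ has degree below $2j$, it is annihilated by the linear part of $X_r$ and is a multiple of a power of $y_1y_2$. We can remove it by subtracting a multiple of the same power of $K_r-\kappa_0$, which leaves \eqref{jordan} unchanged. We may thus assume that $\overline Z=O(y^{2j})$. But the linear part of $X_r$ multiplies $y_1^iy_2^l$ by $\gamma(i-l)$ and cannot produce $(y_1y_2)^j$. This contradiction shows that there is no time dependence.

For $a=0$ the space $V$ is a representation of $SO(3)$, so it is spanned by rotations of its axisymmetric elements. We have therefore proved the following classification. \emph{On any connected open set, every conformal Killing tensor of any rank is, on the null cone, a polynomial}
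\begin{equation}\label{class}
F=f(E,L,K)\quad(0<|a|\le M),\qquad\qquad F=f(E,L_x,L_y,L_z)\quad(a=0).
\end{equation}

We can now apply the sign condition. Say that $\mathcal U$ \emph{reaches infinity} if it contains complete spheres of constant $(v,r)$ with arbitrarily large $r$, and let $F$ satisfy \eqref{sign} on such a region. By \eqref{class}, $F$ depends only on $(\theta,\phi,k_\theta,E,L)$. Suppose that $\partial_t$ is spacelike somewhere in $\mathcal U$. Then there is an open set of future null covectors over $\mathcal U$, off the axis, with $E<0$, and on it $F\ge0$. For each of them $P^2-\Delta K>0$ at large $r$, so by \eqref{G} the same five quantities are carried by a real null covector on a large sphere in $\mathcal U$. There $\partial_t$ is timelike, so $E<0$ makes this covector past directed and $F\le0$. Thus $F$ vanishes on an open set, hence identically, and no local probability exists.

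A connected open region that reaches infinity and meets the stationary limit surface contains points where $\partial_t$ is spacelike. If instead it stays outside that surface, $\partial_t$ is timelike throughout. The conserved current $-T^\mu{}_\nu(\partial_t)^\nu$ of the minimally coupled stress tensor then has non-negative density for every observer, by the dominant energy condition. We conclude that \emph{for every $\mu^2\ge0$, a region $\mathcal U$ that reaches infinity admits a local probability if and only if}
\begin{equation}\label{kerr}
r>M+\sqrt{M^2-a^2\cos^2\theta}\qquad\text{throughout }\mathcal U .
\end{equation}
In Schwarzschild spacetime the exterior has a local probability, but adding any part of the interior destroys it. Including the interior restores conservation of the Klein-Gordon charge \cite{Trivedi}, yet no positive local density can do the same. With rotation, an arbitrarily small and brief excursion into the ergoregion is already enough.

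\section{Local Probabilities in FLRW Spacetimes}

Now let $ds^2=a(\tau)^2(-d\tau^2+d\mathbf x^2)$ on $I\times\mathbb R^3$, where $a$ denotes the scale factor and $I$ is any open interval. The field $\chi=a\Phi$ obeys
\begin{equation}\label{chi}
\chi''-\nabla^2\chi+U(\tau)\chi=0,\qquad U=\mu^2a^2+(6\xi-1)\frac{a''}{a}.
\end{equation}
The conformal Killing vector $\partial_\tau$ meets the requirement \eqref{sign}, so any obstruction must come from subleading terms. By \eqref{QS}, a local probability on one Cauchy foliation gives one on every other. We therefore use the slices of constant $\tau$ and the data $(\chi,\chi')$, for which $p=1$ and $\mathcal L=-\nabla^2+U$.

We first show that $\eta$ may be taken homogeneous and isotropic. Differentiating its coefficients with respect to $x^1$ gives another solution of \eqref{cons}, whose symbol at order $N$ is $\partial_1F$. Conformal Killing tensors of flat space are polynomial in the coordinates \cite{Eastwood}, so finitely many derivatives lower the order, and finitely many more annihilate $\eta$. The translate of $\eta$ by a distance $y$ along $x^1$ is therefore a polynomial in $y$. Its leading coefficient is nonzero and independent of $x^1$. It is also non-negative, being a limit of positive multiples of translates as $y\to+\infty$. We repeat this for $x^2$ and $x^3$, and then average over rotations, which keeps $\eta$ nonzero by positivity.

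In Fourier space $A,B,C$ are now polynomials in $z=|\mathbf k|^2$. Equations \eqref{cons} say that $\operatorname{Im}B$ is constant in time and that
\begin{equation}\label{AB}
\operatorname{Re}B=-\tfrac12C',\qquad A=(z+U)C+\tfrac12C'',
\end{equation}
\begin{equation}\label{third}
C'''+4(z+U)C'+2U'C=0 .
\end{equation}
For a single $z$ this describes a Lewis-Riesenfeld invariant \cite{LR}, which always exists. Locality is the additional demand that it be polynomial in $z$. Differentiation shows that
\begin{equation}\label{Xi}
\Xi(z)=AC-(\operatorname{Re}B)^2=(z+U)C^2+\tfrac12CC''-\tfrac14C'^2
\end{equation}
is independent of $\tau$. If $\eta\ge0$, its determinant gives $\Xi\ge0$ for $z\ge0$. Also $C\ne0$, since otherwise \eqref{AB} and positivity would give $\eta=0$.

Conversely, suppose that \eqref{third} has a nonzero real polynomial solution with $\Xi\ge0$ for $z\geq0$, and take one of lowest degree $d$. Its leading coefficient is constant by \eqref{third}, and we normalize it to one, so that $\Xi$ is monic of degree $2d+1$. Define $\eta$ by \eqref{AB} with $\operatorname{Im}B=0$. Between the finitely many zeros of $\Xi$ on $z\ge0$ this matrix is definite, with a sign independent of $\tau$, and for large $z$ it is positive. If the sign changed at some $z_0>0$, continuity would give $\eta(\tau,z_0)=0$ for all $\tau$, and $C/(z-z_0)$ would be an admissible solution of lower degree. Hence $\eta\ge0$.

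We have shown that \emph{a flat FLRW spacetime admits a local probability if and only if \eqref{third} has a nonzero real solution, polynomial in $z$, with $\Xi(z)\ge0$ for all $z\ge0$.} Writing $C=\sum_{j=0}^dc_jz^{d-j}$ turns \eqref{third} into
\begin{equation}\label{lenard}
c_0=1,\qquad 4c_{j+1}'=-\big(c_j'''+4Uc_j'+2U'c_j\big),\qquad c_{d+1}=0 .
\end{equation}
This is the recursion that defines the stationary Korteweg-de Vries (KdV) hierarchy, whose solutions are the finite-gap potentials \cite{GH}. Reflectionless potentials and KdV flows have been used to study particle production \cite{Vachaspati,AS}. Here the hierarchy appears as a necessary condition for locality.

To apply the criterion we rederive a familiar restriction on the poles of finite-gap potentials \cite{GH}. Comparing coefficients in \eqref{Xi} expresses each $c_j$ as a polynomial in $U$ and its derivatives. For analytic $U$, the identities \eqref{lenard} therefore continue beyond $I$ up to any pole of $U$, which we place at $\tau=0$. If the pole is simple, $c_1=-U/2+\text{const}$ has a simple pole and $c_j'''$ dominates each later step. Then $c_j$ has a pole of order exactly $2j-1$, and the recursion cannot terminate. If $U=-b/\tau^2+O(1/\tau)$, then $c_j=e_j\tau^{-2j}+O(\tau^{1-2j})$ with
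\begin{equation}
e_0=1,\qquad e_{j+1}=\frac{2j+1}{2j+2}\,\big[b-j(j+1)\big]\,e_j .
\end{equation}
So simple poles are forbidden, and double poles require $b=j(j+1)$ for a non-negative integer $j$.

When $U=-j(j+1)/\tau^2$ exactly, this condition is sufficient. The operator $\partial_\tau+j/\tau$ maps solutions with index $j$ to solutions with index $j-1$. Hence $\varphi=(\partial_\tau+1/\tau)\cdots(\partial_\tau+j/\tau)\chi$ solves the flat wave equation, and $|\varphi'|^2+|\nabla\varphi|^2$ is a conserved non-negative density. For $a\propto|\tau|^\beta$ and $\mu=\xi=0$ we have $b=\beta(\beta-1)$, so a local probability exists exactly when $\beta$ is an integer. In the flat patch of de Sitter space with Hubble rate $H_\Lambda$, it exists exactly when
\begin{equation}\label{dS}
\mu^2/H_\Lambda^2+12\xi=2-j(j+1),\qquad j=0,1,2,\dots
\end{equation}

Consider next an expanding universe with radiation, matter and a cosmological constant, all of non-negative density. In units $H_0=1$,
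\begin{equation}
a'^2=\Omega_r+\Omega_ma+\Omega_\Lambda a^4,\qquad
U=\big[\mu^2+(12\xi-2)\Omega_\Lambda\big]a^2+(6\xi-1)\frac{\Omega_m}{2a}.
\end{equation}
If $\Omega_r\Omega_m>0$, the scale factor is analytic with a simple zero at the big bang, so $U$ has a forbidden simple pole unless $\xi=1/6$. If $\xi=1/6$ and $\Omega_\Lambda>0$, then $1/a$ is analytic with a simple zero at future infinity. There $U=\mu^2a^2$ has $b=-\mu^2/\Omega_\Lambda$, which forces $\mu=0$. In that remaining case $U=0$. Thus \emph{when all three components are present, a local probability exists if and only if $\mu=0$ and $\xi=1/6$, however short the interval $I$.}

For the massless minimally coupled field, which also describes each tensor polarization, the obstruction can be displayed explicitly. Define
\begin{equation}
\mathcal H=\frac{a'}{a},\qquad s=\frac{3\Omega_m}{4a},\qquad \varrho=\frac{\Omega_r}{a^2},\qquad w=\frac{a''}{2a}=\mathcal H^2-s-\varrho .
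\end{equation}
Taking $C=z+w$ in \eqref{AB} gives $Q=a^2\int d^3k\;q$, where the Fourier transform is unitary and
\begin{equation}\label{q}
q=(z+w)|\Phi'|^2+\mathcal H(2z+s)\operatorname{Re}(\Phi^*\Phi')+\big[(z+s)(z+\varrho)+s^2\big]|\Phi|^2 .
\end{equation}
We differentiate using $\Phi''=-2\mathcal H\Phi'-z\Phi$, $\mathcal H'=w-s-\varrho$ and $w'=\mathcal H(2w-s)$. The result is $(a^2q)'=-a^2\mathcal Hs\varrho|\Phi|^2$, or
\begin{equation}\label{loss}
\frac{dQ}{d\tau}=-\frac34\,\Omega_r\Omega_m\,\frac{a'}{a^2}\int d^3x\,|\Phi|^2 .
\end{equation}
This loss occurs in the bulk and involves no boundary. It disappears when either component is absent, and $q$ is then a sum of squares. For $\Omega_m=0$, with $\gamma=\mathcal H-\sqrt w\ge0$,
\begin{equation}
q=\big|z\Phi+\sqrt w\,\Phi'\big|^2+z|\Phi'+\gamma\Phi|^2+2\gamma\sqrt w\,z|\Phi|^2 .
\end{equation}
For $\Omega_r=0$, with $\gamma=2s/\mathcal H$ and $3s-\gamma^2=3s\Omega_\Lambda a^2/\mathcal H^2\ge0$,
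\begin{equation}
q=\Big|\Big(z+\frac{s-\gamma^2}{2}\Big)\Phi+(\mathcal H-\gamma)\Phi'\Big|^2+z|\Phi'+\gamma\Phi|^2
+(3s-\gamma^2)\Big(\Big|\Phi'+\frac\gamma2\Phi\Big|^2+\frac s4|\Phi|^2\Big).
\end{equation}
Replacing $z$ inside a modulus by $-\nabla^2$, and $z|\cdot|^2$ by $|\nabla\cdot|^2$ with $\nabla$ the gradient, gives pointwise non-negative densities. This field therefore has a local probability exactly when $\Omega_r\Omega_m=0$. The solvability of its modes by elliptic functions for $\Omega_r=0$ is known \cite{exactGW}. Table \ref{tab} collects our results.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Background & Field & A local probability exists exactly when\\
\hline
Schwarzschild, $\mathcal U$ reaching infinity & any $\mu,\xi$ & $\mathcal U$ lies outside the horizon\\
\hline
Kerr, $\mathcal U$ reaching infinity & any $\mu,\xi$ & $\mathcal U$ lies outside the stationary limit surface\\
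\hline
Flat FLRW & any $\mu,\xi$ & \eqref{lenard} has a solution with $\Xi\ge0$ on $z\ge0$\\
\hline
Power law $a\propto|\tau|^\beta$ & $\mu=\xi=0$ & $\beta$ is an integer\\
\hline
Flat patch of de Sitter & any $\mu,\xi$ & \eqref{dS} holds\\
\hline
$\Omega_r,\Omega_m,\Omega_\Lambda\ge0$ & $\mu=\xi=0$ & $\Omega_r\Omega_m=0$\\
\hline
$\Omega_r,\Omega_m,\Omega_\Lambda>0$ & any $\mu,\xi$ & $\mu=0$ and $\xi=1/6$\\
\hline
\end{tabular}
\caption{Existence of a local probability for a scalar field with $\mu^2\ge0$. Each entry covers all finite derivative orders.}
\label{tab}
\end{table}

\section{Quasilocal Probabilities and Black Hole Ringdowns}

A region can be assigned a probability even when no density exists. The construction below carries to curved spacetime a phase average of the real projection localization of Lechner and de Oliveira \cite{LO}, and the underlying idea is theirs. Take a pure quasifree state $|0\rangle$ of a Hermitian field on a globally hyperbolic spacetime, and a normalized one-particle state $|\psi\rangle$. For an open part $S$ of a Cauchy surface, with domain of dependence $D(S)$, define
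\begin{equation}\label{P}
\mathcal P_S=\sup_{f\in C_0^\infty(D(S))}
\frac{|\langle0|\hat\phi(f)|\psi\rangle|^2}{\langle0|\hat\phi(f)\hat\phi(f)^\dagger+\hat\phi(f)^\dagger\hat\phi(f)|0\rangle},
\end{equation}
where $f$ is complex and the denominator is nonzero. For a Schr\"odinger field the same formula gives the Born integral over $S$, by the Cauchy-Schwarz inequality.

Let $\mathfrak h$ be the one-particle space and set $v_f=\big(\hat\phi(f)^\dagger|0\rangle,\overline{\hat\phi(f)|0\rangle}\big)\in\mathfrak h\oplus\overline{\mathfrak h}$. The ratio in \eqref{P} equals $|\langle v_f,(\psi,0)\rangle|^2/\|v_f\|^2$. So $\mathcal P_S$ is the squared norm of the projection of $(\psi,0)$ onto the closure of the linear space of these $v_f$. It is therefore the expectation value of an operator between $0$ and $1$. Purity means that the vectors $\hat\phi(f)|0\rangle$ with real $f$ are dense in $\mathfrak h$ \cite{KW}. For a complete Cauchy surface the $v_f$ are then dense, and $\mathcal P_S=1$. Finally, inclusion of the spaces of test functions gives
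\begin{equation}\label{mono}
S_2\subset D(S_1)\quad\Longrightarrow\quad\mathcal P_{S_2}\le\mathcal P_{S_1}.
\end{equation}
Like a quasilocal mass, $\mathcal P_S$ is unchanged by deforming $S$ with its boundary held fixed, and it need not be additive. Successive exterior parts of Cauchy slices that cross a black hole horizon satisfy the premise of \eqref{mono}, since no causal curve leaves the hole. The exterior probability thus never increases. The superradiant gain found in \cite{Trivedi} is a gain of Klein-Gordon charge, which $\mathcal P_S$ does not share.

The classification \eqref{class} also limits what a choice of inner product can do to a ringdown. On Kerr with $a\ne0$, the three operators
\begin{equation}
\hat E=i\partial_t,\qquad\hat L=-i\partial_\phi,\qquad
\hat K=-\frac{1}{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\Big(\frac{\hat L}{\sin\theta}-a\sin\theta\,\hat E\Big)^2+\mu^2a^2\cos^2\theta
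\end{equation}
commute with each other and with $\Sigma\mathcal D$ \cite{Carter}. By \eqref{ckt} and \eqref{class}, any differential operator that preserves solutions has the same principal symbol on the null cone as a polynomial in them. Subtracting that polynomial and a multiple of $\mathcal D$ lowers the order. By induction and \eqref{QS}, \emph{every local conserved inner product on Kerr, positive or not, has the form}
\begin{equation}\label{all}
Q=\big(\Phi,f(\hat E,\hat L,\hat K)\Phi\big)
\end{equation}
\emph{with $f$ a polynomial.} The Killing energy corresponds to $f=\hat E$.

For a separated mode of frequency $\omega_R+i\omega_I$, the Klein-Gordon charge of a shell between the horizon and a finite radius obeys
\begin{equation}
2\omega_IQ_{\rm shell}=-\mathcal F_H-\mathcal F_{\rm out},
\end{equation}
where $\mathcal F_H$ and $\mathcal F_{\rm out}$ are the fluxes leaving through its two boundaries. The mode is an eigenfunction of all three operators, so the current of \eqref{all} merely multiplies each term by the same constant. For scalar perturbations, a mismatch between probability damping and energy damping of the kind proposed in \cite{TGS2} therefore cannot come from the choice of local conserved inner product. Like the frequency shifts parametrized in \cite{Trivedi}, it requires a change in the field equation or its boundary conditions.

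\section{Conclusions}

We have turned the proposal that gravity makes probability quasilocal into an existence question and answered it for scalar fields in Schwarzschild, Kerr and flat FLRW spacetimes. For black hole regions that reach infinity, a positive conserved local density exists up to the stationary limit surface and no further. In cosmology it requires a finite-gap mode potential. A universe with radiation, matter and a positive cosmological constant fails this requirement for every scalar field except the massless conformally coupled one. In these settings probability shares the defining feature of gravitational energy, since regions can be assigned a value although no local density is available.

These results do not signal a loss of unitarity. They concern quadratic expressions with finitely many derivatives, and leave room for densities that depend nonlocally on the wave function. They also do not apply to the Dirac field, whose current is positive on every background. Electromagnetic and gravitational perturbations of black holes are not treated here. The classification \eqref{class} depends only on null geodesics and should be a useful starting point for them.

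\end{document}
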